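\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,aliascnt,mathtools}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=black}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newaliascnt{lemma}{theorem}
\newtheorem{lemma}[lemma]{Lemma}
\aliascntresetthe{lemma}
\newaliascnt{proposition}{theorem}
\newtheorem{proposition}[proposition]{Proposition}
\aliascntresetthe{proposition}
\newaliascnt{corollary}{theorem}
\newtheorem{corollary}[corollary]{Corollary}
\aliascntresetthe{corollary}
\providecommand{\lemmaautorefname}{Lemma}
\providecommand{\propositionautorefname}{Proposition}
\providecommand{\corollaryautorefname}{Corollary}

\DeclareMathOperator{\cl}{cl}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}

\begin{document}
\begin{center}
{\Large\bfseries A sharp bound for cyclic flats in matroids}
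\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bonin and de Mier asked how many cyclic flats a matroid on \(n\)
elements can have. We prove that, once \(n\) exceeds an absolute
constant, a matroid of rank \(r\) on \(n\) elements has at most
\[
 \frac1{\max\{r,n-r\}+1}\binom nr+2
\]
cyclic flats. Equality holds exactly when the matroid or its dual
comes from a Steiner system \(S(k-1,k,n)\), where \(k=\min\{r,n-r\}\).
In each fixed rank \(r\ge2\), this gives the exact maximum for all
large admissible \(n\). When the rank is unrestricted, we show that
for almost all \(n\) the maximum is asymptotic to the size of a
largest binary constant weight code of length \(n\) and distance four.
For these \(n\), almost all cyclic flats of an extremal matroid are
circuit-hyperplanes. We also obtain a sharp upper bound for the
number of facets of a matroid base polytope.
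\end{abstract}

\section{Introduction}

A flat of a matroid is \emph{cyclic} if it is a union of circuits.
The cyclic flats and their ranks determine the matroid.
Write \(z(M)\) for the number of cyclic flats of \(M\), and \(z_n\)
for the maximum of \(z(M)\) over all matroids on \(n\) elements.
Bonin and de Mier asked for the value of \(z_n\), remarking that they
knew no plausible candidates for the extremal matroids
\cite[Problem~6.2]{BoninDeMier2008}. Bonin
\cite[Theorem~3.1]{Bonin2013} later proved
\begin{equation}\label{eq:bonin}
 \frac{2^{n-1}}{n^{3/2}}+2\le z_n\le\frac{2^{n+1}}{n+2}.
\end{equation}

The lower bound comes from coding theory. Let \(A(n,4,r)\) be the
largest size of a family of \(r\)-subsets of an \(n\)-set in which no
two members share \(r-1\) elements. For \(2\le r\le n-2\), such a
family is the set of circuit-hyperplanes of a sparse paving matroid,
whose only other cyclic flats are the empty set and the ground set
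\cite{Bonin2013}. Put
\[
 \beta(n,r)\coloneqq\frac1{\max\{r,n-r\}+1}\binom nr.
\]
In this range, the bounds of Graham and Sloane
\cite{GrahamSloane1980} and Johnson \cite{Johnson1962} read
\begin{equation}\label{eq:codes}
 \frac1n\binom nr\le A(n,4,r)\le\beta(n,r).
\end{equation}
For \(r\le n/2\), the upper bound is attained precisely by the
\emph{Steiner systems} \(S(r-1,r,n)\), the families that cover every
\((r-1)\)-set exactly once. When \(2\le r\le n/2\), we call the sparse
paving matroid of such a system a \emph{Steiner matroid}.

Pendavingh and van der Pol \cite{PendavinghVanDerPol2017} obtained a
bound of Johnson's form for the essential flats of a matroid, that is,
the flats whose restrictions have nontrivial erections. These can be
exponentially fewer than the cyclic flats: a direct sum of \(k\) copies
of \(U_{1,2}\) has \(k\) essential flats and \(2^k\) cyclic flats.
We show that Johnson's bound extends to the cyclic flats of every
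large matroid, with no error term.

\begin{theorem}\label{thm:main}
There is an integer \(n_0\) such that every matroid \(M\) of rank \(r\)
on \(n\ge n_0\) elements satisfies
\[
 z(M)\le\beta(n,r)+2.
\]
The matroids attaining this bound are the Steiner matroids and their
duals.
\end{theorem}

Some lower bound on \(n\) is needed, since the direct sum of three
copies of \(U_{1,2}\) has eight cyclic flats and \(\beta(6,3)+2=7\).
Our \(n_0\) does not depend on \(r\), but it is large, and we do not
try to optimize it. Let \(z(n,r)\) be the maximum of \(z(M)\) over the
matroids of rank \(r\) on \(n\) elements. We call \(n\)
\emph{admissible} for \(r\) if \(r-i\) divides \(\binom{n-i}{r-1-i}\)
for \(0\le i\le r-2\).

\begin{corollary}\label{cor:fixed-rank}
If \(r\ge2\) is fixed and \(n\) is admissible for \(r\) and
sufficiently large, then
\[
 z(n,r)=\frac1r\binom n{r-1}+2.
\]
If \(n\to\infty\) and \(2\le r=o(n)\), then
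\(z(n,r)=(1+o(1))\beta(n,r)\).
\end{corollary}

We next let the rank vary. Put \(a_n\coloneqq\max_r A(n,4,r)\), so that
\(z_n\ge a_n+2\) for \(n\ge4\). By \autoref{thm:main} and
\eqref{eq:codes}, we have \(z_n\le(2+o(1))a_n\), whereas the two sides
of \eqref{eq:bonin} differ by a factor of order \(\sqrt n\).
The second theorem removes the remaining factor two for almost all
\(n\) and describes the extremal matroids.

\begin{theorem}\label{thm:codes}
Let \(0<\varepsilon<1\). For all but \(O_\varepsilon(\log N)\) positive
integers \(n\le N\), every \(n\)-element matroid with \(z_n\) cyclic
flats has at least \((1-\varepsilon)z_n\) circuit-hyperplanes, and
\[
 (1-\varepsilon)z_n\le a_n\le z_n.
\]
\end{theorem}

Thus, along a set of integers of density one, the answer to the
problem of Bonin and de Mier is \((1+o(1))a_n\). We do not obtain a
closed formula for \(z_n\). The asymptotic value of \(a_n\) is an open
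problem in coding theory, and we do not know whether the exceptional
values of \(n\) are necessary.

Both theorems rest on counting the \((r-1)\)-sets that lie in no
circuit-hyperplane. We charge the other cyclic flats to these sets in
two ways. The first is a random-ordering argument of the kind
introduced by Lubell \cite{Lubell1966}. The second applies to flats
that are circuits and uses the weights of Fu \cite{Fu2026} for
fundamental circuits. These estimates cover matroids of small rank or
large girth. In the remaining case, a small circuit reduces the count
to minors with a gain of a constant factor.

\autoref{sec:prelim} fixes notation and bounds the number of bases of
a cyclic flat. The weighted estimates appear in \autoref{sec:weights},
and the three results above are proved in \autoref{sec:proofs}.
\autoref{sec:facets} treats the facets of base polytopes.

\section{Preliminaries}\label{sec:prelim}

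This section records how cyclic flats behave under duality and minors.
It then shows that the number of bases grows quickly along a chain of
cyclic flats.

\subsection{Notation and basic facts}

We consider finite matroids and use the standard notation of
\cite{Oxley2011}. The number of bases of \(M\) is \(b(M)\), and the
number of circuit-hyperplanes is \(h(M)\). The \emph{nullity} of a set
\(X\) is \(|X|-r(X)\). A cyclic flat of nullity one is a circuit.

Call a cyclic flat \(Z\) \emph{inner} if \(0<r(Z)<r(M)\), and let
\(y(M)\) be the number of inner cyclic flats. There is only one flat
of rank zero and only one of rank \(r(M)\), so
\begin{equation}\label{eq:inner}
 y(M)\le z(M)\le y(M)+2.
\end{equation}
A set \(Z\) is a cyclic flat of \(M\) exactly when \(E(M)-Z\) is a
cyclic flat of \(M^*\). The nullity of \(E(M)-Z\) in \(M^*\) is
\(r(M)-r(Z)\). In particular, \(z(M)=z(M^*)\).

For \(F\subseteq J\subseteq E(M)\), write
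\(M_{J,F}\coloneqq M/F\backslash(J-F)\). If \(Z\) is a flat with
\(Z\cap J=F\), then \(Z-J\) is a flat of \(M_{J,F}\). Applying this
fact to both \(M\) and \(M^*\) shows that
\begin{equation}\label{eq:minor}
 Z\text{ is a cyclic flat of }M
 \quad\Longrightarrow\quad
 Z-J\text{ is a cyclic flat of }M_{J,Z\cap J}.
\end{equation}

For a ground set of size \(n\) and \(0\le k\le n\), put
\[
 w_k\coloneqq\frac1{k+1}\binom nk=\frac1{n+1}\binom{n+1}{k+1},
 \qquad \gamma_n\coloneqq\max_k w_k.
\]
The definition of \(\beta\) can be rewritten as
\begin{equation}\label{eq:beta}
 \beta(n,r)=\frac1{n+1}\binom{n+1}{\min\{r,n-r\}}.
\end{equation}
Hence, for \(1\le r\le n/2\),
\begin{equation}\label{eq:monotone}
 w_0\le w_1\le\cdots\le w_{r-1}=\beta(n,r).
\end{equation}
For \(n\ge4\) and every \(r\), the lower bound in \eqref{eq:codes} gives
\begin{equation}\label{eq:gamma}
 \beta(n,r)\le\gamma_n\le\frac2{n+1}\binom n{\lfloor n/2\rfloor}\le2a_n.
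\end{equation}

Suppose that \(M\) has \(n\) elements and rank \(r\ge2\).
Let \(\cU(M)\) be the family of \((r-1)\)-subsets of \(E(M)\) that lie
in no circuit-hyperplane. A circuit-hyperplane has \(r\) subsets of
size \(r-1\) and is the closure of each of them. The density of
\(\cU(M)\) is therefore
\begin{equation}\label{eq:uncovered}
 u(M)\coloneqq\frac{|\cU(M)|}{\binom n{r-1}}=1-\frac{h(M)}{w_{r-1}}.
\end{equation}
If \(u(M)=0\), then every \((r-1)\)-set is independent and spans a
circuit-hyperplane, so every dependent \(r\)-set is a
circuit-hyperplane. For \(2\le r\le n/2\), it follows that
\begin{equation}\label{eq:steiner}
 h(M)=\beta(n,r)\quad\Longleftrightarrow\quad
 M\text{ is a Steiner matroid}.
\end{equation}

\subsection{Counting bases along chains}

The weight of a cyclic flat will be inversely proportional to its
number of bases. We therefore need lower bounds for that number.

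\begin{lemma}\label{lem:bases}
Let \(N\) be a matroid of rank \(k\ge1\) and nullity \(\nu\) with no
coloops. Suppose that every circuit of \(N\) has at least \(g\ge2\)
elements.
\begin{enumerate}
\item[\(\mathrm{(i)}\)] We have \(b(N)\ge k+1\).
\item[\(\mathrm{(ii)}\)] If \(\nu\ge2\), then \(b(N)\ge g(k+2)/2\).
\end{enumerate}
\end{lemma}
\begin{proof}
The dual \(N^*\) is loopless of rank \(\nu\ge1\), and its cocircuits
have at least \(g\) elements. We build an ordered basis of \(N^*\) one
element at a time. There are \(k+\nu\) choices for the first element.
After \(i\) choices, where \(1\le i\le\nu-1\), the chosen elements span
a flat \(F\) of rank \(i\). Take a hyperplane \(H\) of \(N^*\)
containing \(F\). At least \(\nu-1-i\) elements lie in \(H-F\), and at
least \(g\) lie outside \(H\). Any of them can be chosen next.
Dividing the resulting count by \(\nu!\) gives
\[
 b(N)=b(N^*)\ge(k+\nu)\prod_{s=2}^{\nu}\frac{g+s-2}s.
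\]
Every factor in the product is at least one, and the factor with
\(s=2\) is \(g/2\). Both assertions follow.
\end{proof}

For a cyclic flat \(Z\) of an \(n\)-element matroid \(M\), define
\[
 t(Z)\coloneqq\frac1{b(M|Z)}\binom n{r(Z)}.
\]

\begin{lemma}\label{lem:chain}
Let \(Z_1\subsetneq\cdots\subsetneq Z_m\) be nonempty cyclic flats of a
loopless matroid \(M\), and put \(k_j=r(Z_j)\). For \(1\le j\le m\),
\[
 t(Z_j)\le\frac{k_1+1}{b(M|Z_1)}\cdot\frac{j+1}{2^j}\,w_{k_j}
 \le\frac{j+1}{2^j}\,w_{k_j}.
\]
\end{lemma}
\begin{proof}
Put \(d_1=k_1\) and \(d_i=k_i-k_{i-1}\) for \(i\ge2\). These numbers are
positive. For \(i\ge2\), the minor \((M|Z_i)/Z_{i-1}\) has rank \(d_i\).
It has no loops because \(Z_{i-1}\) is a flat, and no coloops because
\(Z_i\) is cyclic. By \autoref{lem:bases}\(\mathrm{(i)}\), it has at
least \(d_i+1\) bases. The union of any of them with any basis of
\(M|Z_{i-1}\) is a basis of \(M|Z_i\). Hence,
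\(b(M|Z_j)\ge b(M|Z_1)\prod_{i=2}^j(d_i+1)\), and so
\[
 t(Z_j)=\frac{(k_j+1)w_{k_j}}{b(M|Z_j)}
 \le\frac{k_1+1}{b(M|Z_1)}\cdot
 \frac{1+d_1+\cdots+d_j}{(1+d_1)\cdots(1+d_j)}\,w_{k_j}.
\]
The last fraction is nonincreasing in each \(d_i\), and it equals
\((j+1)/2^j\) when every \(d_i\) is one. This proves the first
inequality. The second is \autoref{lem:bases}\(\mathrm{(i)}\) applied
to \(M|Z_1\).
\end{proof}

\section{Weighted bounds for cyclic flats}\label{sec:weights}

For \(2\le r\le n/2\), equations \eqref{eq:monotone} and
\eqref{eq:uncovered} give
\begin{equation}\label{eq:deficit}
 \beta(n,r)-h(M)=u(M)\beta(n,r).
\end{equation}
To prove \(y(M)\le\beta(n,r)\), we must therefore show that at most
\(u(M)\beta(n,r)\) inner cyclic flats are not circuit-hyperplanes.
Since \(u(M)\) may be very small, each estimate below retains it as a
factor.

\subsection{Weights along an ordering}

The first estimate reduces the count to a sum over a single chain.

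\begin{lemma}\label{lem:ordering}
Let \(M\) be a loopless matroid of rank \(r\ge2\), and let \(\cA\) be a
family of inner cyclic flats containing no circuit-hyperplane.
Let \(T\ge0\), and suppose that the sum of \(t(Z)\) over each chain in
\(\cA\) is at most \(T\). Then
\[
 |\cA|\le u(M)T.
\]
\end{lemma}
\begin{proof}
Order \(E(M)\) uniformly at random. Say that \(Z\in\cA\) \emph{occurs}
if the first \(r(Z)\) elements form a basis of \(M|Z\). This event has
probability \(1/t(Z)\). Thus, the random variable
\[
 W\coloneqq\sum_{Z\in\cA,\ Z\text{ occurs}}t(Z)
\]
has expectation \(|\cA|\). The flats that occur are closures of initial
segments, so they form a chain. Hence, \(W\le T\).

Suppose that the first \(r-1\) elements lie in a circuit-hyperplane
\(H\). A flat \(Z\) that occurs has rank at most \(r-1\), so it is
contained in \(H\). Since \(Z\) is nonempty and cyclic, and \(H\) is a
circuit, this forces \(Z=H\), contrary to the hypothesis.
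Therefore, \(W=0\) unless the first \(r-1\) elements form a member of
\(\cU(M)\). The latter event has probability \(u(M)\).
\end{proof}

For flats of nullity at least two, the chain sums are small when the
girth is large.

\begin{lemma}\label{lem:nullity-two}
Let \(M\) be a matroid of rank \(r\ge2\) in which every circuit has at
least \(g\ge2\) elements. The number of inner cyclic flats of nullity
at least two is at most
\[
 \frac6g\,u(M)\max_{1\le k\le r-1}w_k.
\]
\end{lemma}
\begin{proof}
None of these flats is a circuit-hyperplane. If \(Z_1\) is the smallest
member of a chain of them, then \autoref{lem:bases}\(\mathrm{(ii)}\)
gives \((r(Z_1)+1)/b(M|Z_1)\le2/g\). By \autoref{lem:chain}, the sum of
\(t(Z)\) over the chain is at most
\[
 \frac2g\sum_{j\ge1}\frac{j+1}{2^j}\max_{1\le k\le r-1}w_k
 =\frac6g\max_{1\le k\le r-1}w_k.
\]
Now apply \autoref{lem:ordering}.
\end{proof}

\subsection{Weights at a fixed independent set}

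A cyclic flat of nullity one has too few bases for the preceding
argument. We count it instead as a fundamental circuit inside each
hyperplane that contains it. The weights are those of
\cite[Section~2.2]{Fu2026}, and the exchange argument in the last
paragraph of the proof is that of \cite[Lemma~5.1]{Fu2026}. That lemma
is stated for simple binary matroids, so we include the argument.

\begin{lemma}\label{lem:nullity-one}
Let \(M\) be a loopless matroid of rank \(r\ge2\). The number of
circuits that are flats of rank at most \(r-2\) is at most
\[
 \frac r{2(r-1)}\,u(M)w_{r-1}.
\]
\end{lemma}
\begin{proof}
Consider the pairs \((C,Y)\) in which \(C\) is such a circuit and \(Y\)
is an independent \((r-1)\)-set with \(|C-Y|=1\). Then \(H=\cl(Y)\) is a
hyperplane containing \(C\). Give the pair the weight
\(1/b((M|H)/C)\). Since \(H\) properly contains a circuit, it is not a
circuit-hyperplane, and so \(Y\in\cU(M)\).

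First fix \(C\) and a hyperplane \(H\supseteq C\). For each \(e\in C\),
exactly \(b((M|H)/C)\) bases of \(M|H\) contain \(C-e\), and no basis
arises from two choices of \(e\). The pairs \((C,Y)\) with \(\cl(Y)=H\)
therefore have total weight \(|C|\). The flat \(C\) lies in at least
\(r-r(C)=r+1-|C|\) hyperplanes. Since \(2\le|C|\le r-1\), the total
weight at \(C\) is at least
\[
 |C|(r+1-|C|)\ge2(r-1).
\]

Now fix \(Y\), put \(N=M|\cl(Y)\), and let \(C_1,\ldots,C_k\) be the
circuits paired with \(Y\). Write \(C_i-Y=\{e_i\}\). Each \(C_i\) is the
fundamental circuit of \(e_i\) with respect to \(Y\), so the elements
\(e_i\) are distinct. Fix \(i\). For \(j\ne i\), the flat \(C_i\) does
not contain \(C_j-e_j\), since otherwise it would contain \(C_j\).
Choose \(x_j\in(C_j-e_j)-C_i\). Then \(Y\) and the sets
\((Y-x_j)\cup\{e_j\}\), for \(j\ne i\), are \(k\) distinct bases of
\(N\) containing \(C_i-e_i\). Hence, \(b(N/C_i)\ge k\) for every \(i\),
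and the total weight at \(Y\) is at most one. Comparing the two counts
bounds the number of circuits by \(|\cU(M)|/(2(r-1))\). Finally,
\(|\cU(M)|=r\,u(M)w_{r-1}\).
\end{proof}

\subsection{The combined bounds}

These estimates already give the bound of \autoref{thm:main}, for every
\(n\), when the rank is small or the girth is large.

\begin{proposition}\label{prop:direct}
Let \(M\) be a matroid of rank \(r\) on \(n\) elements, where
\(2\le r\le n/2\). Suppose that \(r\le n/6\), or that every circuit of
\(M\) has at least \(14\) elements. Then \(y(M)\le\beta(n,r)\), and the
inequality is strict unless \(M\) is a Steiner matroid.
\end{proposition}
\begin{proof}
Write \(\beta=\beta(n,r)\), and assume first that \(M\) is loopless.
Let \(\cA\) be the family of inner cyclic flats that are not
circuit-hyperplanes. It suffices to find \(\theta<1\) with
\begin{equation}\label{eq:target}
 |\cA|\le\theta\,u(M)\beta.
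\end{equation}
Indeed, \eqref{eq:deficit} then gives
\(y(M)\le h(M)+\theta(\beta-h(M))\le\beta\). Equality forces
\(h(M)=\beta\), and \eqref{eq:steiner} applies.

\emph{Large girth.}
Suppose that every circuit has at least \(14\) elements.
By \autoref{lem:nullity-two} and \eqref{eq:monotone}, at most
\(\frac37u(M)\beta\) members of \(\cA\) have nullity at least two.
Each remaining member is a circuit of rank at most \(r-2\). If there is
one, then \(r\ge15\), and \autoref{lem:nullity-one} bounds their number
by \(\frac{15}{28}u(M)\beta\). Thus, \eqref{eq:target} holds with
\(\theta=27/28\).

\emph{Small rank.}
Suppose that \(r\le n/6\). For \(1\le k\le r-1\),
\begin{equation}\label{eq:ratio}
 \frac{w_{k-1}}{w_k}=\frac{k+1}{n-k+1}\le\frac r{n-r+2}<\frac15.
\end{equation}
Let \(Z_1\subsetneq\cdots\subsetneq Z_m\) be a nonempty chain in
\(\cA\). We have \(r(Z_j)\le r-1-(m-j)\). If \(m\ge2\), then
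\((m+1)/2^m\le3/4\), so \autoref{lem:chain} and \eqref{eq:ratio} give
\[
 \sum_{j=1}^m t(Z_j)
 \le\Bigl(\frac34+\sum_{i=1}^{m-1}5^{-i}\Bigr)\beta<\beta.
\]
If \(m=1\) and \(r(Z_1)\le r-2\), the same estimates give
\(t(Z_1)\le\beta/5\). If \(m=1\) and \(r(Z_1)=r-1\), then \(Z_1\) has
nullity at least two. In this case, \autoref{lem:bases}\(\mathrm{(ii)}\)
gives \(b(M|Z_1)\ge r+1\), so \(t(Z_1)\le r\beta/(r+1)\).
Every one of the finitely many chain sums is therefore less than
\(\beta\), and \autoref{lem:ordering} yields \eqref{eq:target}.

\emph{Matroids with loops.}
If \(M\) has a loop, the hypothesis gives \(r\le n/6\). Form \(M'\) by
deleting the loops and then making the same number of free extensions.
Neither operation changes the rank or the number of inner cyclic flats.
An element added freely lies only in spanning circuits, so \(M'\) is
not a Steiner matroid. The loopless case gives \(y(M)=y(M')<\beta\).
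\end{proof}

When the cocircuits are large as well, few cyclic flats are not
circuit-hyperplanes.

\begin{proposition}\label{prop:girth}
Let \(M\) be a matroid on \(n\ge4\) elements in which every circuit and
every cocircuit has at least \(g\ge3\) elements. Then
\[
 z(M)\le h(M)+\frac{24}g\,a_n+2.
\]
\end{proposition}
\begin{proof}
Both \(M\) and \(M^*\) are simple and have rank at least two. Their
inner cyclic flats are the nonempty proper ones. If an inner cyclic
flat \(Z\) of \(M\) is not a circuit-hyperplane, then \(Z\) has nullity
at least two in \(M\), or \(E(M)-Z\) has nullity at least two in
\(M^*\). By \autoref{lem:nullity-two}, each alternative accounts for at
most \(6\gamma_n/g\) flats. The result follows from \eqref{eq:inner}
and \eqref{eq:gamma}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

It remains to treat matroids with a small circuit or cocircuit.
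We compare them with minors on slightly fewer elements. Each comparison
gains a constant factor, so repeating it absorbs any initial excess.

\subsection{Small-circuit reductions}

A flat cannot contain all but exactly one element of a circuit \(C\).
Sorting the cyclic flats by their intersections with \(C\) and using
\eqref{eq:minor}, we obtain
\begin{equation}\label{eq:split}
 z(M)\le\sum_{F\subseteq C,\ |F|\ne|C|-1}z(M_{C,F}).
\end{equation}
In particular, if an \(n\)-element matroid \(M\) has a circuit or a
cocircuit of size \(j\), then
\begin{equation}\label{eq:crude-split}
 z(M)\le(2^j-j)z_{n-j}.
\end{equation}
For \autoref{thm:main}, we need a version that keeps track of the rank.

\begin{lemma}\label{lem:split}
Let \(M\) be a matroid of rank \(r\) on \(n\ge14\) elements, where
\(n/6<r\le n/2\), and let \(C\) be a circuit of size \(j\le13\). Then
\[
 \sum_{F\subseteq C,\ |F|\ne j-1}\beta\bigl(n-j,r(M_{C,F})\bigr)
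 \le\bigl(1-6^{-13}+O(1/n)\bigr)\beta(n,r),
\]
where the implied constant is absolute.
\end{lemma}
\begin{proof}
We may assume that \(n\) is large. Put \(p=r/n\) and \(q=1-p\).
For \(0\le i\le j\), equation \eqref{eq:beta} gives
\begin{equation}\label{eq:binomial}
 \frac1{n-j+1}\binom{n-j+1}{r-i}
 =\bigl(p^iq^{j-i}+O(1/n)\bigr)\beta(n,r).
\end{equation}
Fix \(F\subseteq C\), and put \(i=r(F)\). The minor \(M_{C,F}\) has rank
at most \(r-i\). By \eqref{eq:beta} and the unimodality of binomial
coefficients,
\[
 \beta\bigl(n-j,r(M_{C,F})\bigr)\le\frac1{n-j+1}\binom{n-j+1}s,
 \qquad s=\min\Bigl\{r-i,\Bigl\lfloor\frac{n-j}2\Bigr\rfloor\Bigr\}.
\]
Write \(s=r-i'\). Since \(r\le n/2\), we have \(i\le i'\le j\).
Moreover, \(i'\ne i\) is possible only when \(p=1/2+O(1/n)\), and then
\(p^{i'}q^{j-i'}=p^iq^{j-i}+O(1/n)\). In either case,
\eqref{eq:binomial} shows that
\[
 \beta\bigl(n-j,r(M_{C,F})\bigr)
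 \le\bigl(p^iq^{j-i}+O(1/n)\bigr)\beta(n,r).
\]
Every proper subset of \(C\) is independent, and \(r(C)=j-1\).
The main terms therefore add up to
\[
 \sum_{i=0}^{j-2}\binom ji p^iq^{j-i}+p^{j-1}q
 =1-p^j-(j-1)p^{j-1}q\le1-6^{-13}.\qedhere
\]
\end{proof}

\subsection{Proofs of \autoref{thm:main} and \autoref{cor:fixed-rank}}

\begin{proof}[Proof of \autoref{thm:main}]
Let \(R_n\) be the maximum of \((z(M)-2)/\beta(n,r(M))\) over all
\(n\)-element matroids \(M\). For \(n\ge14\), put
\[
 S_n\coloneqq\max\{1,R_{n-1},\ldots,R_{n-13}\}.
\]
Let \(M\) have rank \(r\) and \(n\ge14\) elements. Both \(z(M)\) and
\(\beta(n,r)\) are invariant under duality, so we may assume that
\(r\le n/2\).

\emph{Small rank or large girth.}
If \(r\le1\), then \(z(M)\le2<\beta(n,r)+2\). If \(M\) satisfies the
hypotheses of \autoref{prop:direct}, then \eqref{eq:inner} gives
\(z(M)\le\beta(n,r)+2\), with equality only if \(M\) is a Steiner
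matroid.

\emph{The remaining matroids.}
Here \(r>n/6\), and \(M\) has a circuit \(C\) of size \(j\le13\).
Each minor in \eqref{eq:split} satisfies
\[
 z(M_{C,F})\le S_n\,\beta\bigl(n-j,r(M_{C,F})\bigr)+2.
\]
There are at most \(2^{13}\) such minors. Also \(S_n\ge1\), and
\(\beta(n,r)\ge w_1=n/2\) by \eqref{eq:monotone}. The additive constants
can thus be absorbed in the error term of \autoref{lem:split}.
With \(\delta=6^{-13}/2\), we obtain an absolute constant \(n_1\ge14\)
such that
\begin{equation}\label{eq:gain}
 z(M)\le(1-\delta)S_n\,\beta(n,r)\qquad\text{whenever }n\ge n_1.
\end{equation}

Together, the two cases show that \(R_n\le\max\{1,(1-\delta)S_n\}\) for
\(n\ge n_1\). Hence, \(S_n\) is nonincreasing from \(n_1\) onwards, and
\[
 S_{n+13}\le\max\{1,(1-\delta)S_n\},\qquad n\ge n_1.
\]
Since \(S_{n_1}\) is finite, there is \(n_0\ge n_1\) with \(S_n=1\) for
all \(n\ge n_0\). For these \(n\), inequality \eqref{eq:gain} shows that
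the remaining matroids satisfy the required bound strictly. Equality
is therefore possible only for Steiner matroids and their duals.
Conversely, the cyclic flats of a Steiner matroid are its
\(\beta(n,r)\) circuit-hyperplanes, the empty set, and the ground set.
\end{proof}

\begin{proof}[Proof of \autoref{cor:fixed-rank}]
By Keevash's theorem \cite{Keevash2014}, for each fixed \(r\ge2\), a
Steiner system \(S(r-1,r,n)\) exists whenever \(n\) is admissible for
\(r\) and sufficiently large. The first assertion now follows from
\autoref{thm:main}. For the second, \eqref{eq:codes} and
\autoref{thm:main} give
\[
 \frac{n-r+1}n\,\beta(n,r)\le z(n,r)\le\beta(n,r)+2
\]
for large \(n\), and \(\beta(n,r)\ge n/2\) tends to infinity.
\end{proof}

\subsection{Proof of \autoref{thm:codes}}

Put \(\zeta_n\coloneqq z_n/2^n\) and \(\alpha_n\coloneqq a_n/2^n\).
Splitting a code according to whether its members contain a fixed
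element gives \(a_{n+1}\le2a_n\). With \eqref{eq:codes}, this shows that,
for \(n\ge4\),
\begin{equation}\label{eq:alpha}
 \alpha_{n+1}\le\alpha_n,\qquad \frac1{n(n+1)}\le\alpha_n\le1.
\end{equation}
We first compare \(z_n\) with codes of slightly smaller length.
This comparison holds for all large \(n\).

\begin{lemma}\label{lem:shift}
For every \(\eta>0\), there is a positive integer \(L\) such that
\(\zeta_n\le(1+\eta)\alpha_{n-L}\) for all sufficiently large \(n\).
\end{lemma}
\begin{proof}
Choose an integer \(g\ge\max\{3,25/\eta\}\). Let \(m\) be large, and take
an \(m\)-element matroid \(M\) with \(z(M)=z_m\). If \(M\) has no circuit
or cocircuit of size less than \(g\), then \autoref{prop:girth} and
\(h(M)\le a_m\) give
\begin{equation}\label{eq:stop}
 \zeta_m\le(1+\eta)\alpha_m.
\end{equation}
Otherwise, \eqref{eq:crude-split} gives
\begin{equation}\label{eq:step}
 \zeta_m\le(1-2^{-g})\zeta_{m-j}\qquad\text{for some }1\le j<g.
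\end{equation}
In addition, \(\zeta_m\le3\alpha_m\) for all large \(m\), by
\autoref{thm:main} and \eqref{eq:gamma}.

Choose an integer \(s\) with \((1-2^{-g})^s\le1/3\), and put \(L=gs\).
Starting at \(m=n\), apply \eqref{eq:step} and replace \(m\) by \(m-j\),
until \eqref{eq:stop} holds or \(s\) steps have been made.
The final value satisfies \(m\ge n-L\). In the first case,
\(\zeta_n\le(1+\eta)\alpha_m\). In the second,
\(\zeta_n\le\zeta_m/3\le\alpha_m\). By \eqref{eq:alpha}, we have
\(\alpha_m\le\alpha_{n-L}\), which completes the proof.
\end{proof}

\begin{proof}[Proof of \autoref{thm:codes}]
Choose an integer \(g\ge25/\varepsilon\), and then \(\eta>0\) with
\((1+\eta)^2(1-2^{-g})<1\). Take \(L\) from \autoref{lem:shift}, and put
\(K=L+g\). Call \(n\ge K+4\) \emph{exceptional} if
\(\alpha_{n-K}>(1+\eta)\alpha_n\).

Along a residue class modulo \(K\), the sequence \(\alpha_n\) is
nonincreasing and drops by a factor greater than \(1+\eta\) at each
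exceptional value. By \eqref{eq:alpha}, the number of exceptional
\(n\le N\) is therefore at most
\[
 \frac{K\log(N(N+1))}{\log(1+\eta)}=O_\varepsilon(\log N).
\]

Let \(n\) be large and not exceptional, and let \(M\) be an
\(n\)-element matroid with \(z(M)=z_n\). If \(M\) had a circuit or
cocircuit of size \(j<g\), then \eqref{eq:crude-split},
\autoref{lem:shift}, and \eqref{eq:alpha} would give
\[
 \zeta_n\le(1-2^{-g})\zeta_{n-j}
 \le(1-2^{-g})(1+\eta)\alpha_{n-K}
 \le(1-2^{-g})(1+\eta)^2\alpha_n<\alpha_n.
\]
This contradicts \(z_n\ge a_n\). Hence, \autoref{prop:girth} applies,
and
\[
 z_n-h(M)\le\frac{24}g\,a_n+2\le\frac{25}g\,z_n\le\varepsilon z_n.
\]
It follows that \((1-\varepsilon)z_n\le h(M)\le a_n\le z_n\).
\end{proof}

\section{Facets of base polytopes}\label{sec:facets}

The \emph{base polytope} \(P(M)\) is the convex hull of the indicator
vectors of the bases of \(M\). Write \(x(X)=\sum_{e\in X}x_e\).
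By Edmonds' theorem \cite{Edmonds1970}, \(P(M)\) consists of the
nonnegative vectors \(x\) with \(x(E(M))=r(M)\) and \(x(X)\le r(X)\) for
all \(X\subseteq E(M)\). Apart from the bounds on single coordinates,
only cyclic flats are needed in this description. Our bound therefore
transfers to facets.

\begin{corollary}\label{cor:facets}
If \(M\) is a matroid of rank \(r\) on \(n\ge n_0\) elements, then
\(P(M)\) has at most \(\beta(n,r)+2n\) facets. For each fixed \(r\ge3\),
this bound is attained whenever \(n\) is admissible for \(r\) and
sufficiently large.
\end{corollary}
\begin{proof}
Given \(X\subseteq E(M)\), let \(Z\) be the union of the circuits
contained in \(\cl(X)\). Then \(Z\) is a cyclic flat, and
\(r(X)=r(Z)+|\cl(X)-Z|\). Thus, \(x(X)\le r(X)\) follows from
\(x(Z)\le r(Z)\) and the \(2n\) inequalities \(0\le x_e\le1\).
The least cyclic flat is the set of loops, and the greatest is the
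complement of the set of coloops. Their inequalities are tight on all
of \(P(M)\), so they define no facets. By \autoref{thm:main}, at most
\(\beta(n,r)\) other cyclic flats remain. This proves the bound.

Now fix \(r\ge3\), let \(n\) be large and admissible, and let \(M\) be a
Steiner matroid of rank \(r\) on \(n\) elements. Within the hyperplane
\(x(E(M))=r\), the polytope is defined by the \(2n\) coordinate
inequalities and the \(\beta(n,r)\) inequalities \(x(H)\le r-1\), one for
each circuit-hyperplane \(H\). The constant vector with entries \(r/n\)
satisfies all of them strictly. It suffices to find, for each
inequality, a point of \(P(M)\) at which it alone is tight.

For \(x_e\ge0\), set \(x_e=0\) and all other entries equal to
\(r/(n-1)\). For \(x_e\le1\), set \(x_e=1\) and all other entries equal
to \((r-1)/(n-1)\). At both points, every circuit-hyperplane \(H\) has
\(x(H)\le1+O_r(1/n)<r-1\). For \(x(H)\le r-1\), take the entries
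\((r-1)/r\) on \(H\) and \(1/(n-r)\) elsewhere. Any other
circuit-hyperplane \(H'\) meets \(H\) in at most \(r-2\) elements, so
\(x(H')\le r-2+O_r(1/n)<r-1\). Hence, the \(\beta(n,r)+2n\) inequalities
define distinct facets.
\end{proof}

\end{document}
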